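# SYZYGIES OF DEGENERACY LOCI FOR MORPHISMS WITH SYMMETRIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascoux and Pragacz computed the fundamental class of the locus where a rectangular symmetric or skew-symmetric bundle map has rank at most $r$. In characteristic zero, we determine all the terms of the minimal free resolution of this locus, for all sizes and ranks. They are indexed by pairs of partitions, selected by a rule on arc diagrams. The proof rests on a Bott-type theorem for the periplectic Lie superalgebra.

## Introduction

The aim of this paper is to lift the degeneracy locus formulas of [LP] from identities of cycles to exact sequences of vector bundles.

Let $\alpha:E\to F$ be a surjection of bundles of ranks $e$ and $f$ on $X$, with kernel $K$. Fix $0\le r<f$, and put $n=e-f$, $q=f-r$. As in [LP], write $E\vee F$ (resp. $E\wedge F$) for the kernel of $E\otimes F\to\wedge^2F$ (resp. $E\otimes F\to S^2F$). A section of this bundle is a morphism $\varphi:E^*\to F$, given locally by an $f\times e$ matrix whose left square block is symmetric (resp. skew-symmetric). The locus $D_r(\varphi)$ where $\operatorname{rank}\varphi\le r$ has expected codimension
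$$c(r)=nq+q(q+1)/2\qquad(\text{resp. } nq+q(q-1)/2).$$
Suppose that $X$ is Cohen–Macaulay and that this codimension is attained. The main theorem of [LP] (Theorem 3.6 there) says that, in the symmetric case,
$$[D_r(\varphi)]=\sum_{I\subset (n)^q}Q_{(q,q-1,\dots,1)+I}(F)\cdot s_{\mathrm C\widetilde I}(E-F)\cap[X],\tag{$*$}$$
where $\mathrm C\widetilde I$ is the complement of the conjugate of $I$ in $(q)^n$. It gives two similar formulas in the skew-symmetric case.

We show that, in characteristic zero and after splitting $\alpha$, the same hypotheses yield a locally free resolution of $\mathcal O_{D_r(\varphi)}$ of length $c(r)$, with terms
$$\mathbf F_i=\bigoplus_{(I,J)}\Sigma^{\widetilde I}K^*\otimes L_J^{\,i+d(I,J)-(|I|+|J|)/2}(F^*).\tag{$**$}$$
The sum is over the *admissible* pairs $(I,J)$ with $I\subset(n)^q$. These pairs and the integer $d(I,J)$ are defined in (1.3). The $L_J^k$ are representations of $GL_f$, whose characters are given in Proposition 2.2. For the generic matrix the resolution is minimal, so $(**)$ gives all the graded Betti numbers. Formula $(*)$ is the lowest term of its Chern character.

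Earlier extensions of $(*)$ concern the class of the locus. Pfaffian formulas for more general rank conditions are due to Kazarian [Ka] and Anderson and Fulton [AF], and their $K$-theoretic versions to Hudson, Ikeda, Matsumura and Naruse [HIMN] and Anderson [A]. A class in $K$-theory records only the alternating sum of the $\mathbf F_i$.

To our knowledge, the terms themselves were known only at the boundary of the range of $(n,q,r)$. For $r=0$ one has the Koszul complex. For $q=1$ one has the Eagon–Northcott complex and the complexes of Kustin and Ulrich [KU]. For $n=0$ one has the resolutions of Józefiak, Pragacz and Weyman [JPW], which followed that of Lascoux [L] for generic matrices. Hodges and Lakshmibai [HL] express resolutions of some Lagrangian Schubert singularities through the cohomology of homogeneous bundles. The difficulty in such an approach is that the bundles are not completely reducible, so that Bott's theorem does not apply to them directly.

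The closest work in method is that of Sam [S], who showed that the linear strands of the complexes of [JPW] are simple periplectic modules. Sam and Snowden [SS] explained this through super Grassmannians. Our main calculation, Proposition 3.1, treats all Schur functors of the tautological bundle on a periplectic Grassmannian of even subspaces. It uses the decomposition numbers and translation functors of [B+]. The idea of computing such cohomology by translation is taken from Gruson and Serganova [GS], who applied it to basic classical superalgebras.

The restriction on the characteristic is necessary, since the Betti numbers depend on it already for $E=F$ [Ku]. We determine the terms of the resolution, but do not give matrices for its differentials.

Section 1 fixes the notation and states the results we quote. Section 2 computes the characters of the $L_J$ and the effect of translation. Section 3 proves $(**)$ and gives examples. Section 4 extends the result to several rank conditions.

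## 1. Preliminaries: diagrams, bundles and supermodules

**(1.1)** We work over $\mathbb C$, except in Theorem 3.6. The two cases are treated together. Put $\eta=1$ and $T=S^2$ in the symmetric case, and $\eta=0$ and $T=\wedge^2$ in the skew-symmetric case.

A *weight* is a weakly decreasing sequence $I=(i_1,i_2,\dots)$ of integers, of specified length. Its sum is $|I|$, and its Schur functor is $\Sigma^I$. A partition $N$, regarded as a weight of length $r$, is *even* if its rows (for $\eta=1$) or its columns (for $\eta=0$) have even lengths. For $\dim U=r$ we have $S^k(TU)=\bigoplus\Sigma^NU$, summed over the even $N$ with $|N|=2k$.

To a weight $I$ of length $q$, and to a weight $H$ of length $r$ or $f$, we attach the sets
$$\Lambda_I=\{i_p-p+\eta\}_p,\qquad\langle H\rangle=\{h_p-p+r+\eta\}_p.$$

**(1.2)** Let $J$ be a weight of length $f$. Call the half-integers $j_p-p+r+\frac12$ *right ends*. Taking them from left to right, join each by an arc in the upper half-plane to the nearest half-integer on its left which is unused and is not a right end. Draw a vertical ray from every remaining half-integer. The result is the *diagram* of $J$, a shifted form of the cap diagram of [ES]. Every noncrossing arrangement of $f$ arcs and of rays arises from a unique $J$. The arcs are numbered by $p$.

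The diagram cuts the half-plane into *regions*, which we identify with the sets of integers they contain. There is one bounded region directly below each arc. Two consecutive elements of a region are the integers just outside the two ends of an arc, so they have the same parity. An arc is *small* if its ends are $i\pm\frac12$ for some $i$. It is *central* if it passes over $0$, and *lateral* otherwise.

The *marks* of a finite set $\Lambda\subset\mathbb Z$ are its elements if $\eta=0$, and the elements of $\mathbb Z\setminus\Lambda$ if $\eta=1$. A set of $f$ integers *fits* $J$ if it has exactly one mark in each bounded region and exactly $\eta$ marks in each unbounded region. The set $\langle J\rangle$ fits $J$, and every other set fitting $J$ has a smaller sum.

**(1.3)** Let $I$ and $J$ be weights of lengths $q$ and $f$. Let $\mathcal N(I,J)$ be the set of even partitions $N$ such that $\Lambda_I$ and $\langle N\rangle$ are disjoint and their union fits $J$. We call $(I,J)$ **admissible** if $\mathcal N(I,J)$ has exactly one element $N$. We then put
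$$d(I,J)=\tfrac12|N|+\operatorname{inv}(I,N),\qquad \operatorname{inv}(I,N)=\operatorname{card}\{(a,b)\in\Lambda_I\times\langle N\rangle:a>b\}.$$

For example, let $\eta=1$, $f=3$, $r=1$ and $J=(2,1,0)$. The diagram has small arcs over $-2,0,2$, and the region above them is $\{-3,-1,1,3\}$. For $I=(1,0)$ we have $\Lambda_I=\{1,-1\}$, and the only possibility is $\langle N\rangle=\{3\}$, that is, $N=(2)$. So $(I,J)$ is admissible and $d(I,J)=1$.

**(1.4)** Let $\dim V=f$, and let $G$ be the Grassmannian with tautological sequence $0\to\mathcal Y\to V_G\to\mathcal U\to0$, where $\operatorname{rank}\mathcal Y=q$. Put
$$\xi=\operatorname{Ker}(TV_G\to T\mathcal U).$$
Bott's theorem [W, 4.1.9] reads as follows. The bundle $\Sigma^N\mathcal U\otimes\Sigma^I\mathcal Y$ has no cohomology if $\Lambda_I$ meets $\langle N\rangle$. Otherwise its only cohomology is $\Sigma^HV$, in degree $\operatorname{inv}(I,N)$, where $\langle H\rangle=\Lambda_I\cup\langle N\rangle$. In particular, for a polynomial functor $\Phi$, the bundle $\Phi(\mathcal U)$ has no higher cohomology and $\Phi(V)\to H^0(G,\Phi(\mathcal U))$ is onto.

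**(1.5)** Let $\mathbb V=V\oplus V^*$, with $V$ even and $V^*$ odd, and put $\epsilon=2\eta-1$. Let $\mathfrak g=\mathfrak g(V)$ be the fixed subalgebra of the involution
$$\sigma\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}-D^t&-\epsilon B^t\\ \epsilon C^t&-A^t\end{pmatrix}$$
of $\mathfrak{gl}(\mathbb V)$. The blocks $C,A,B$ give a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, with $\mathfrak g_0=\mathfrak{gl}(V)$ and $\mathfrak g_{-1}^*=TV$. We identify modules that differ by a change of parity, and allow odd homomorphisms.

For a weight $H$ of length $f$, the *Kac module* is
$$\nabla_H=\operatorname{Coind}_{\mathfrak g_0+\mathfrak g_1}^{\mathfrak g}\Sigma^HV.$$
As a $GL(V)$-module it is $\Sigma^HV\otimes\wedge^\bullet(TV)$. It has a simple socle $L_H$, and these are all the simple finite-dimensional modules with integral weights. Write $L_J=\bigoplus_{k\ge0}L_J^k$, where $L_J^k$ has degree $|J|+2k$ under $GL(V)$. Then $L_J^0=\Sigma^JV$.

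The $GL(V)$-module $L_J$ is the same for both values of $\eta$. Indeed, exchanging $V$ and $V^*$ identifies the two superalgebras and inverts characters, and passing to the dual module inverts them back.

For $\eta=0$, the algebra $\mathfrak g$ is the periplectic superalgebra $\mathfrak p(f)$ of [B+], and $\nabla_H$ is a thin Kac module. We use [B+, Theorem 6.3.3], also recalled in [HK, Theorem 2.2]:
$$[\nabla_H:L_J]=\begin{cases}1&\text{if }\langle H\rangle\text{ fits }J,\\0&\text{otherwise.}\end{cases}\tag{1.5.1}$$
To match the formulations, note that the "solid arrows" of these papers run from the largest element of each bounded region to its other elements.

Let $P_J$ be the projective cover of $L_J$ among finite-dimensional modules. The word "projective" will always refer to this category.

**(1.6)** Fix $V=Y\oplus U$ with $\dim Y=q$. Let $h\in\mathfrak g_0$ act by $1,0,-1$ on
$$\mathbb V_1=Y,\qquad\mathbb V_0=U\oplus U^*,\qquad\mathbb V_{-1}=Y^*.$$
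Decompose $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ by the sign of the eigenvalues of $h$. Then $\mathfrak l=\mathfrak{gl}(Y)\oplus\mathfrak g(U)$, and $\mathfrak q=\mathfrak l\oplus\mathfrak u$ is the stabilizer of $Y$. We have $\mathfrak q=\mathfrak q_{-1}\oplus\mathfrak q_0\oplus\mathfrak g_1$, and $(\mathfrak g_{-1}/\mathfrak q_{-1})^*$ is the fibre $\xi_Y$ of $\xi$ at $Y$.

All modules, coinductions and Ext groups are taken in categories of modules that are rational over $GL(Y)\times GL(U)$. Induction and coinduction are exact there, so Shapiro's lemma holds for both. Let $B$ be a finite-dimensional $GL(V)$-module, and $\mathcal M$ a homogeneous bundle on $G$ with fibre $M$ at $Y$. Then [Bo, Theorem I] gives
$$\operatorname{Ext}^j_{\mathfrak q_0}(B,M)=\operatorname{Hom}_{GL(V)}(B,H^j(G,\mathcal M)).\tag{1.6.1}$$
Finally, for a weight $I$ of length $q$, put
$$M_I=\operatorname{Coind}_{\mathfrak q}^{\mathfrak g}\Sigma^IY,$$
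where $\mathfrak u$ and $\mathfrak g(U)$ act trivially on $\Sigma^IY$.

## 2. Formulas for characters and for translation

Put $\ell_J=\sum_k(-1)^k\operatorname{ch}L_J^k$, a Laurent polynomial in $x_1,\dots,x_f$. Its lowest term is the Schur polynomial $s_J$, so the $\ell_J$ are linearly independent. For any $H\in\mathbb Z^f$, define $s_H=\det(x_a^{h_b+f-b})/\det(x_a^{f-b})$.

The first proposition is a form of the rule of [B+] for thick Kac modules. We derive it from (1.5.1), because the derivation gives a determinant that we need next.

**Proposition 2.1.** *The rule (1.5.1) holds also for $\eta=1$.*

*Proof.* Take symbols $\phi_y$, $y\in\mathbb Z$, and identify
$$\phi_{y_1}\wedge\dots\wedge\phi_{y_f}=\prod_{a<b}(1-x_ax_b)\cdot s_H,\qquad y_p=h_p-p+r.$$
Put $\psi_y=\phi_{y-1}-\phi_{y+1}$ and $\Psi(y)=\psi_{y_1}\wedge\dots\wedge\psi_{y_f}$. Then
$$\Psi(y)=\prod_{a\le b}(1-x_ax_b)\cdot s_H,\qquad y_p=h_p-p+r+1.$$
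For a weight $H$, these two expressions are the signed characters
$$\sum_J(-1)^{(|J|-|H|)/2}[\nabla_H:L_J]\,\ell_J$$
for $\eta=0$ and $\eta=1$ respectively.

Let $\omega_J$ denote the coefficient of $\ell_J$. Define $\rho_a(\phi_y)$ to be $1$ if $y$ is in the region directly below arc $a$ of $J$, and $0$ otherwise. We claim that
$$\omega_J(w_1\wedge\dots\wedge w_f)=\det(\rho_a(w_b)).$$
By (1.5.1), both sides are $0$ or $\pm1$ on the same wedges of $\phi$'s, and both are $1$ for $H=J$. Now move a point to the next element of its region. It jumps over a group of, say, $k$ arcs. This changes $|H|$ by $2k$ and carries the point past $k$ other points. Both sides are multiplied by $(-1)^k$, which proves the claim.

Let $u_a<v_a$ be the integers just outside the ends of arc $a$. By unitriangular row operations, we may replace $\rho_a$ by the functional equal to $1$ on $\phi_{u_a+1},\phi_{u_a+3},\dots,\phi_{v_a-1}$ and to $0$ on the other $\phi_y$. This gives
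$$\omega_J(\Psi(y))=\det(\delta_{v_a,y_b}-\delta_{u_a,y_b}).\tag{2.1.1}$$
This is a maximal minor of the incidence matrix of the graph on $\mathbb Z$ with edges $\{u_a,v_a\}$. The graph is a disjoint union of paths, whose vertex sets are the regions. The minor is therefore $\pm1$ if $y$ omits exactly one element of each region, and $0$ otherwise. ∎

Hwang and Kwon [HK] expressed $\ell_J$ by ribbon tilings. We shall use the following variant, modelled on Sergeev's formula [Se] for $\mathfrak{gl}(m|n)$. Its component of degree $|J|+2k$ is a finite sum, and gives the character of $L_J^k$.

**Proposition 2.2.** *We have*
$$\ell_J=\prod_{a\le b}(1-x_ax_b)\sum_{m}s_{J+2m}.$$
*The sum is over all $m\in\mathbb Z_{\ge0}^f$ such that $j_a+2m_a-a>j_b+2m_b-b$ whenever arc $a$ of $J$ passes over arc $b$.*

*Proof.* The right side is $z_J=\sum\Psi(y)$, summed over $y_a\in v_a+2\mathbb Z_{\ge0}$ with $y_a>y_b$ whenever $a$ passes over $b$. It suffices to impose these inequalities when $b$ is immediately below $a$. In that case $y_a$ and $y_b$ have opposite parities.

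We must show that $\omega_{J'}(z_J)=\delta_{J,J'}$. For $J'=J$, a term contributes only if $\sum y_a\le\sum v_a$, by (1.2). Thus only $y=v$ contributes, and it gives $1$.

For $J'\ne J$ we use induction on the number of arcs. Choose a small arc of $J'$, over $i$ say. Its row in (2.1.1) is $\delta_{i+1,y_b}-\delta_{i-1,y_b}$. No other row involves $i$, and by row operations we may replace $i-1$ by $i+1$ in the other rows.

Expand along the chosen row. A nonzero term has $y_a=i\pm1$ for some $a$, and $y_b\notin\{i-1,i\}$ for $b\ne a$. Fix $a$ and the other $y_b$. By parity, changing $y_a$ between $i-1$ and $i+1$ preserves the inequalities between entries. The two terms therefore cancel, unless $v_a=i+1=y_a$.

In this last case, arc $a$ of $J$ is small. Otherwise an arc $b$ below it would have $v_b=i$, forcing $y_b=i$. So $\omega_{J'}(z_J)=0$ unless $J$ also has a small arc over $i$.

If it does, remove this arc from both diagrams, delete the integers $i-1$ and $i$, and subtract $2$ from the larger integers. The surviving terms then form, up to a common sign, the same pairing for two distinct diagrams with one arc fewer. This vanishes by induction. ∎

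We now turn to translation, following [B+]. Take a basis $e_a$ of $\mathbb V$ formed by bases of $Y$ and $U$ and their duals. Let $|a|$ be the parity of $e_a$, and let $E_{ab}$ be the matrix units. Put
$$G_{ab}=E_{ab}+\sigma E_{ab}\in\mathfrak g,\qquad\Omega=\sum_{a,b}(-1)^{|a|}E_{ba}\otimes G_{ab}.$$
The tensor $\Omega$ is $\mathfrak g$-invariant, being the image of the super-flip under $1\otimes(1+\sigma)$. It thus defines a natural endomorphism of $\mathbb V\otimes M$ for $\mathfrak g$-modules $M$. Let $\Theta_iM$ be the generalized $i$-eigenspace of $\Omega-q$.

A *move at $i$* carries a mark from $i$ to an unmarked neighbour $i\pm1$. There is no such move if $i$ is unmarked.

**Lemma 2.3.** *For $i\neq0$, the module $\Theta_iM_I$ has a filtration with one factor $M_{I'}$ for each set $\Lambda_{I'}$ obtained from $\Lambda_I$ by a move at $i$. For all $i$, the same holds for $\Theta_i\nabla_H$ and $\langle H\rangle$.*

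*Proof.* The module $\mathbb V\otimes M_I=\operatorname{Coind}_{\mathfrak q}^{\mathfrak g}(\mathbb V\otimes\Sigma^IY)$ is filtered with factors $\operatorname{Coind}(\mathbb V_k\otimes\Sigma^IY)$, for $k=1,0,-1$. The lowest $h$-eigenspace of the $k$th factor is $\mathbb V_k\otimes\Sigma^IY$, with eigenvalue $|I|+k$. By Frobenius reciprocity, $\Omega$ preserves the filtration, and its action on each factor is coinduced from its action on this eigenspace.

The evaluation map $\operatorname{ev}:\mathbb V\otimes M_I\to\mathbb V\otimes\Sigma^IY$ identifies the $\mathfrak u^-$-invariants of the source with the target. Let $z$ be such an invariant. We compute $\operatorname{ev}(\Omega z)$ by comparing the $h$-degrees of $e_a$ and $e_b$.

If $\deg a>\deg b$, then $G_{ab}\in\mathfrak u$ and the term vanishes.

The terms with $\deg a=\deg b$ give the Casimir tensor of $\mathfrak{gl}(Y)$ on $Y\otimes\Sigma^IY$, its negative on $Y^*\otimes\Sigma^IY$, and zero on $\mathbb V_0\otimes\Sigma^IY$.

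If $\deg a<\deg b$, then $G_{ab}\in\mathfrak u^-$, so $(1\otimes G_{ab})z=-(G_{ab}\otimes1)z$. These terms act through the operator
$$-\sum_{\deg a<\deg b}(-1)^{|a|}E_{ba}G_{ab}$$
on $\mathbb V$. We have $E_{ba}G_{ab}=E_{bb}$, except when $e_b\in Y$ and $e_a$ is its dual vector, where we get $(1+\epsilon)E_{bb}$. So this operator is $q+\epsilon$ on $Y$, $q$ on $\mathbb V_0$, and $0$ on $Y^*$.

Write $a_p=i_p-p+\eta$, and let $\varepsilon_p$ be the $p$th unit vector. Pieri's rule and the usual Casimir eigenvalues give the following table.

| summand | terms with $\deg a=\deg b$ | terms with $\deg a<\deg b$ | eigenvalue of $\Omega-q$ |
|---|---|---|---|
| $\Sigma^{I+\varepsilon_p}Y$ | $i_p+1-p$ | $q+\epsilon$ | $a_p+\eta$ |
| $\mathbb V_0\otimes\Sigma^IY$ | $0$ | $q$ | $0$ |
| $\Sigma^{I-\varepsilon_p}Y$ | $i_p-p+q$ | $0$ | $a_p-\eta$ |

In the first and third rows, the eigenvalue is the position from which a mark has moved. This proves the first assertion.

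The second is the same computation with $Y=V$. The middle row is then absent, and the eigenvalues of $\Omega-q$ exceed those of $\Omega-f$ by $r$. ∎

## 3. The main formulas

The following proposition contains the central computation.

**Proposition 3.1.** *For every weight $I$ of length $q$ and every $j$, there is an isomorphism of $GL(V)$-modules*
$$H^j(G,\Sigma^I\mathcal Y\otimes\wedge^\bullet\xi)\cong\bigoplus_J L_J,$$
*where $J$ runs over the weights such that $(I,J)$ is admissible and $d(I,J)=j$.*

Put $\mathcal E^j(I,J)=\operatorname{Ext}^j_{\mathfrak g}(P_J,M_I)$. We need three lemmas about these groups.

**Lemma 3.2.** *There is a spectral sequence converging to $\mathcal E^\bullet(I,J)$ whose first page has a basis indexed by $\mathcal N(I,J)$. The element $N$ lies in total degree $\frac12|N|+\operatorname{inv}(I,N)$.*

*Proof.* The trivial $\mathfrak g(U)$-module has the relative Chevalley–Eilenberg right resolution, with $k$th term
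$$\operatorname{Coind}_{\mathfrak g(U)_0+\mathfrak g(U)_1}^{\mathfrak g(U)}S^k(TU).$$
Its underlying complex is the Koszul complex $\wedge^\bullet(TU)\otimes S^\bullet(TU)$. Tensor it with $\Sigma^IY$, inflate to $\mathfrak q$, and coinduce to $\mathfrak g$. We obtain a resolution of $M_I$ with $k$th term
$$\bigoplus_{N\text{ even},\ |N|=2k}\operatorname{Coind}_{\mathfrak q_0+\mathfrak g_1}^{\mathfrak g}(\Sigma^NU\otimes\Sigma^IY).$$

The projective $P_J$ is free over $\wedge^\bullet\mathfrak g_1$. As a module over $\mathfrak q_0+\mathfrak g_1$, it is therefore induced from the $\mathfrak q_0$-module $\bar P=P_J/\mathfrak g_1P_J$. By Shapiro's lemma and (1.6.1), the group $\operatorname{Ext}^j$ from $P_J$ to the summand indexed by $N$ is
$$\operatorname{Hom}_{GL(V)}\bigl(\bar P,H^j(G,\Sigma^N\mathcal U\otimes\Sigma^I\mathcal Y)\bigr).$$
Moreover,
$$\dim\operatorname{Hom}_{GL(V)}(\bar P,\Sigma^HV)=\dim\operatorname{Hom}_{\mathfrak g}(P_J,\nabla_H)=[\nabla_H:L_J].$$
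The assertion follows from (1.4), (1.5.1) and Proposition 2.1. ∎

Suppose that $J$ has a small arc over $i\ne0$, and let $\delta=\pm1$ be the sign of $i$. We *slide* this arc outwards by exchanging it with the end of the arc or ray at $i+\frac32\delta$. The new diagram $J'$ has a small arc over $i+\delta$, and the displaced end lies at $i-\frac12\delta$. The regions containing $i-\delta,\ i,\ i+\delta,\ i+2\delta$ change according to the scheme
$$(R,C,R,R')\longmapsto(R,R',C,R'),\tag{3.3.1}$$
where $C$ is the region below the small arc.

We record the marks at $i-\delta,\ i,\ i+\delta$ by a word in $0$ and $1$, with $1$ for a mark. The moves at $i$ whose result has a mark at $i+\delta$ are exactly
$$010\mapsto001,\qquad110\mapsto101,\qquad011\mapsto101.\tag{3.3.2}$$
Each of them, combined with (3.3.1), preserves the number of marks in every region.

**Lemma 3.3.** *In this situation, $\mathcal E^\bullet(I,J)=0$ unless the word of $\Lambda_I$ is one of the three initial words in (3.3.2). If it is, then $\mathcal E^\bullet(I,J)\cong\mathcal E^\bullet(I',J')$, where $I'$ is obtained by the corresponding move.*

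*Proof.* By adjunction, $\Omega$ gives a natural endomorphism $\Omega^*$ of $\mathbb V^*\otimes-$. Let $P$ be the generalized $i$-eigenspace of $\Omega^*-q$ on $\mathbb V^*\otimes P_{J'}$. This is a projective module. Since tensoring with $\mathbb V$ and $\mathbb V^*$ are exact adjoint functors,
$$\operatorname{Ext}^\bullet_{\mathfrak g}(P,M)\cong\operatorname{Ext}^\bullet_{\mathfrak g}(P_{J'},\Theta_iM)\qquad\text{for }M=M_I\text{ or }\nabla_H.$$

We first show that $P\cong P_J$. By Lemma 2.3, $\dim\operatorname{Hom}(P,\nabla_H)$ is the number of moves at $i$ carrying $\langle H\rangle$ to a set that fits $J'$. Such a set has a mark at $i+\delta$, so the move is one of (3.3.2). Also, a set fitting $J$ must show one of the three initial words. Hence
$$\dim\operatorname{Hom}(P,\nabla_H)=[\nabla_H:L_J]\qquad\text{for all }H.$$
The decomposition matrix is unitriangular, so these numbers determine a projective module. Thus $P\cong P_J$, and
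$$\mathcal E^\bullet(I,J)\cong\operatorname{Ext}^\bullet_{\mathfrak g}(P_{J'},\Theta_iM_I).$$

By Lemma 2.3, this vanishes if $i$ is not a mark of $\Lambda_I$. Apply this conclusion to $J'$ and its small arc over $i+\delta\neq0$. It shows that a factor $M_{I'}$ of $\Theta_iM_I$ contributes only if $\Lambda_{I'}$ has a mark at $i+\delta$. By (3.3.2) there is at most one such factor, and the lemma follows. ∎

**Lemma 3.4.** *If $\mathcal E^\bullet(I,J)\ne0$, then $\mathcal N(I,J)$ has at most one element.*

*Proof.* Divide each region of $J$ not containing $0$ into its positive and negative parts. Call these parts, together with the region containing $0$, the *pieces* of $J$. We claim:

(†) *Each piece contains at most one mark of $\Lambda_I$, and the region directly below each lateral arc contains exactly one.*

The operation $(I,J)\mapsto(I',J')$ of Lemma 3.3 preserves the nonvanishing of $\mathcal E^\bullet$. It carries no end across $0$, so lateral arcs remain lateral. It also preserves the number of marks in each piece. It is therefore enough to prove (†) after any sequence of slides.

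Call a lateral arc *isolated* if it is small and has a ray next to it on each side. If some lateral arc is not isolated, then some small lateral arc is not isolated. Slide such an arc far beyond all the others. It becomes isolated, and the arcs that were isolated before are isolated again at the end. Repeating this, we may assume that all lateral arcs are isolated.

The central arcs then have their ends at $\pm\frac12,\dots,\pm(m-\frac12)$ for some $m\ge0$. Every piece is a single integer, or a pair $\{i-1,i+1\}$ flanking an isolated arc over $i$. Now (†) follows from the list of three words in Lemma 3.3.

Return to the original pair, and let $N\in\mathcal N(I,J)$.

Suppose $\eta=1$. Then $\langle N\rangle$ is a set of positive marks of $\Lambda_I$, whose removal leaves one mark in each region. By (†), a region has at most two marks, and if it has two, then one is positive and one is negative. So $\langle N\rangle$ is the set of positive marks in the regions with two marks, and $N$ is unique.

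Suppose $\eta=0$. Then $\langle N\rangle$ consists of one nonnegative integer from each bounded region that has no mark. By (†), these regions lie directly below central arcs. Their nonnegative parts follow one another from left to right in the order of nesting. Hence the region containing the $p$th element of $\langle N\rangle$ does not depend on $N$.

Since $N$ has even columns, $\langle N\rangle$ consists of pairs $\{b,b+1\}$, together with $0$ if $r$ is odd. The two regions of such a pair determine it, because $b+\frac12$ must be the right end of the arc separating them. Again $N$ is unique. ∎

*Proof of Proposition 3.1.* By Lemmas 3.2 and 3.4, the space $\mathcal E^\bullet(I,J)$ is zero unless $(I,J)$ is admissible. If $(I,J)$ is admissible, it is one-dimensional and lies in degree $d(I,J)$.

We have $\mathfrak g=\mathfrak q+\mathfrak g_0+\mathfrak g_{-1}$, and $\mathfrak q_{-1}$ acts trivially on $\Sigma^IY$. By the Poincaré–Birkhoff–Witt theorem, the restriction of $M_I$ to $\mathfrak g_0$ is therefore
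$$\operatorname{Coind}_{\mathfrak q_0}^{\mathfrak g_0}(\Sigma^IY\otimes\wedge^\bullet\xi_Y).$$
For an irreducible $GL(V)$-module $B$, Shapiro's lemma and (1.6.1) give
$$\operatorname{Hom}_{GL(V)}\bigl(B,H^j(G,\Sigma^I\mathcal Y\otimes\wedge^\bullet\xi)\bigr)=\operatorname{Ext}^j_{\mathfrak g}(\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}B,M_I).$$
The module $\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}B$ is projective, and it contains $P_J$ as a summand with multiplicity $\dim\operatorname{Hom}_{GL(V)}(B,L_J)$. So $B$ has the same multiplicity on both sides of the proposition. ∎

In particular, each $I$ belongs to only finitely many admissible pairs.

We pass to the generic matrix. Let $\dim W=n$, and put
$$A=\operatorname{Sym}(TV\oplus V\otimes W),$$
with generators in degree $1$. The points of $\operatorname{Spec}A$ are the maps $V\to V^*\oplus W^*$ whose first block is symmetric (resp. skew-symmetric). Let $D$ be the reduced subvariety of maps of rank at most $r$.

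**Theorem 3.5.** *For all $f$, $n$ and $r<f$, in both cases, we have as $GL(V)\times GL(W)$-modules*
$$\operatorname{Tor}^A_i(\mathbb C[D],\mathbb C)_{i+j}\cong\bigoplus_{(I,J)}\Sigma^{\widetilde I}W\otimes L_J^{\,i+j-(|I|+|J|)/2}.$$
*The sum is over the admissible pairs with $I\subset(n)^q$ and $d(I,J)=j$. Equivalently, the $j$th linear strand of the minimal resolution is $\bigoplus\Sigma^{\widetilde I}W\otimes L_J$, summed over the same pairs.*

*Proof.* Let $Z\subset G\times\operatorname{Spec}A$ consist of the pairs formed by a subspace and a map vanishing on it. This is a subbundle with image $D$, and its linear equations form the bundle $\xi'=\xi\oplus\mathcal Y\otimes W$.

The functions on $Z$ form the sheaf $\operatorname{Sym}(T\mathcal U\oplus\mathcal U\otimes W)$ on $G$. By (1.4), it has no higher cohomology and its sections form a quotient of $A$. As $Z$ is reduced, this quotient is $\mathbb C[D]$. The Kempf–Lascoux–Weyman theorem [W, 5.1.2 and 5.4.1] now gives
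$$\operatorname{Tor}^A_i(\mathbb C[D],\mathbb C)_{i+j}=H^j(G,\wedge^{i+j}\xi').$$
By Cauchy's formula, the right side is
$$\bigoplus_{I\subset(n)^q}\Sigma^{\widetilde I}W\otimes H^j(G,\Sigma^I\mathcal Y\otimes\wedge^{i+j-|I|}\xi).$$
The last factor is the part of degree $2(i+j)-|I|$ of the module computed in Proposition 3.1. ∎

As in [LP], we give $D_r(\varphi)$ the scheme structure pulled back from $D$. We leave aside the skew-symmetric case with $n=0$ and $r$ odd, where $D_r=D_{r-1}$.

**Theorem 3.6.** *Let $X$ be a noetherian scheme over $\mathbb Q$, let $E=F\oplus K$, and let $\mathcal L$ be a line bundle. Let $\varphi$ be a section of $(E\vee F)\otimes\mathcal L$ (resp. of $(E\wedge F)\otimes\mathcal L$). Suppose that the ideal of $D_r(\varphi)$ has grade at least $c(r)$ at every point of this locus. Then there is an exact sequence*
$$0\to\mathbf F_{c(r)}\to\dots\to\mathbf F_1\to\mathbf F_0=\mathcal O_X\to\mathcal O_{D_r(\varphi)}\to0$$
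*with*
$$\mathbf F_i=\bigoplus_{(I,J)}\Sigma^{\widetilde I}K^*\otimes L_J^{\,i+d(I,J)-(|I|+|J|)/2}(F^*)\otimes\mathcal L^{-i-d(I,J)},$$
*summed over the admissible pairs with $I\subset(n)^q$. The hypothesis holds, in particular, if $X$ is Cohen–Macaulay and $D_r(\varphi)$ has the expected codimension.*

*Proof.* A general point of $D$ has rank exactly $r$. So $Z\to D$ is birational, and a dimension count gives $\operatorname{codim}D=c(r)$. The homogeneous bundle $Z$ is completely reducible, so its image $D$ is Cohen–Macaulay by Kempf's theorem [Ke]. The minimal resolution thus has length $c(r)$.

This resolution can be taken over $\mathbb Q$, and equivariant for $GL(V)\times GL(W)\times\mathbb G_m$. Substituting $F^*$ for $V$ and $K^*$ for $W$, and evaluating on $\varphi$, we obtain a complex on $X$ with the stated terms. Its exactness is a local question. It follows from the theorem of generic perfection [BV, Theorem 3.5]: a resolution of length $g$ of a perfect module of grade $g$ stays a resolution under any noetherian base change for which the grade is at least $g$. ∎

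If $\alpha$ does not split, the theorem applies on the affine bundle of splittings of $\alpha$. Pull-back to this bundle preserves the hypothesis, and is an isomorphism on Chow groups and on Grothendieck groups of coherent sheaves.

To recover [LP], take $\mathcal L$ trivial, and let $\pi$ be the relative Grassmannian. Then
$$\sum_i(-1)^i[\mathbf F_i]=\pi_*\sum_k(-1)^k[\wedge^k\xi'].$$
The lowest term of the Chern character is $\pi_*c_{\rm top}(\xi'^*)$. This is the push-forward evaluated in [LP, Proposition 3.1], and gives $(*)$ and its two companions.

**Example 3.7.** Let $n=0$ and $r>0$, so that $I=0$. We list the admissible $J$.

In the symmetric case they are $J=0$, with $d=0$, and $J=(2s)^{r+2s-1}$ for $1\le s\le(q+1)/2$, with $d=sr$. In the skew-symmetric case with $r$ even, they are $J=0$ and $J=(s)^{r+s+1}$ for $1\le s\le q-1$, with $d=sr/2$. Each strand is a single $L_J$, in agreement with [JPW] and [S].

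**Example 3.8.** Take the symmetric case with $f=3$, $r=1$ and $n\le2$. Apart from $(0,0)$, the admissible pairs are as follows.

| $I$ | $J$ with $d=1$ | $J$ with $d=2$ |
|---|---|---|
| 00 | 220 | |
| 10 | 210 | |
| 11 | 211 | 444 |
| 20 | 110, 220, 222, 310 | |
| 21 | 111, 221, 311 | 443 |
| 22 | 222 | 442 |

Adding $(1,1,1)$ to $J$ tensors $L_J$ with a determinant. Up to this twist, the modules that occur have the following graded dimensions.

| $J$ | 000 | 110 | 100 | 220 | 200 | 210 | 310 |
|---|---|---|---|---|---|---|---|
| $\dim L_J^k$ | 1 | 3, 3 | 3, 8, 6 | 6, 8, 3 | 6, 15, 10 | 8, 24, 24, 8 | 15, 45, 45, 15 |

For $n=1$, we obtain the Betti numbers $1,14,35,35,14,1$ of the del Pezzo threefold of degree $7$. For $n=2$, we obtain the following table of $\dim(\operatorname{Tor}_i)_{i+j}$.

| $j\backslash i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| 0 | 1 | | | | | | | |
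| 1 | | 25 | 91 | 147 | 119 | 35 | | |
| 2 | | | | | | 15 | 14 | 3 |

This agrees with the Hilbert series $(1+7t+3t^2)/(1-t)^5$ of $D$.

**Example 3.9.** Take the symmetric case with $q=2$, and let $2\le k\le\min(n,f)$. Put $I=(k,k)$ and $J=(2)^f$. The diagram consists of $f$ nested central arcs, and $\langle N\rangle$ must be $\{1,\dots,f\}\setminus\{k-1,k\}$. So $N=(2)^{f-k}$, the pair is admissible, and $d(I,J)=r+k-2$. Hence
$$\Sigma^{(2)^k}W\otimes(\det V)^2\subset\operatorname{Tor}_4^A(\mathbb C[D],\mathbb C)_{f+k}.$$
For $n\ge f$, every strand from $r$ to $2r$ is therefore nonzero. For square matrices, only multiples of $r$ occur.

## 4. Some variations

Proposition 3.1 holds for all $I$, so it also applies when several rank conditions are imposed.

Take spaces $W_1,\dots,W_m$ and integers $q=q_1>\dots>q_m>0$. Put
$$A=\operatorname{Sym}\Bigl(TV\oplus\bigoplus_sV\otimes W_s\Bigr).$$
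Let $D\subset\operatorname{Spec}A$ be the reduced locus where, for every $s$, the map
$$V\to V^*\oplus W_1^*\oplus\dots\oplus W_s^*$$
has rank at most $f-q_s$.

We define graded representations $B_s^\bullet$ of $GL_{q_s}\times\prod_tGL(W_t)$ by descending recursion. Let $B_m^\bullet$ be $\wedge^\bullet(\mathbb C^{q_m}\otimes W_m)$, placed entirely in degree $0$. For $s<m$, put
$$B_s^j=\wedge^\bullet(\mathbb C^{q_s}\otimes W_s)\otimes\bigoplus_{a+b=j}H^a\bigl(\operatorname{Gr}(q_{s+1},\mathbb C^{q_s}),B_{s+1}^b(\mathcal Y)\bigr),$$
where $B_{s+1}^b(\mathcal Y)$ is the bundle associated with the tautological subbundle. Each step is computed, without cancellation, by Bott's theorem and the Littlewood–Richardson rule. Write
$$B_1^b=\bigoplus_I\Sigma^I\mathbb C^q\otimes C_I^b,$$
where the $C_I^b$ are representations of $\prod_tGL(W_t)$.

**Theorem 4.1.** *The $j$th linear strand of the minimal free resolution of $\mathbb C[D]$ is*
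$$\bigoplus_{(I,J)\text{ admissible}}C_I^{\,j-d(I,J)}\otimes L_J.$$
*Its part of total degree $2(i+j)$ in $V,W_1,\dots,W_m$ is $\operatorname{Tor}^A_i(\mathbb C[D],\mathbb C)_{i+j}$.*

*Proof.* Replace $G$ by the variety of flags $\mathcal Y_m\subset\dots\subset\mathcal Y_1\subset V$, and put $\mathcal U_s=V/\mathcal Y_s$. Let $Z$ be the subbundle with linear equations
$$\xi'=\xi\oplus\bigoplus_s\mathcal Y_s\otimes W_s.$$
Its image is $D$, and its sheaf of functions is $\operatorname{Sym}(T\mathcal U_1\oplus\bigoplus_s\mathcal U_s\otimes W_s)$.

Push this sheaf forward by forgetting $\mathcal Y_1,\mathcal Y_2,\dots$ in turn. At each step we push a polynomial functor of $\mathcal U_s$ along a Grassmann bundle of quotients of $\mathcal U_{s+1}$, where $\mathcal U_{m+1}=V$. By (1.4), there is no higher cohomology and the sections form a quotient of $A$. As in Theorem 3.5, the $j$th strand is then the $j$th cohomology of $\wedge^\bullet\xi'$.

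To compute it, forget $\mathcal Y_m,\dots,\mathcal Y_2$ in turn. At each step the relevant factor is a direct sum of shifted Schur functors of the subbundle being forgotten. Each of these has at most one nonzero direct image. The derived direct image on $G$ is consequently
$$\bigoplus_bB_1^b(\mathcal Y)\otimes\wedge^\bullet\xi\,[-b].$$
Proposition 3.1 completes the proof. ∎

One would finally like the Betti numbers for all the staircase conditions of [Ka] and [AF], in which rows are deleted while columns are added. Such loci are pull-backs of those in Theorem 4.1, since deleting a row has the same effect on the kernel as appending a column of the identity matrix. The pulled-back complex need not be minimal, however, and we do not determine the minimal resolution in that generality.
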